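\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\m}{\underline m_\mu}
\newcommand{\n}{\underline n_\mu}
\newcommand{\G}{\mathbf G}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\Sr}{\mathcal S}
\newcommand{\Ent}{\mathcal E}
\newcommand{\Cone}{\mathcal K}
\newcommand{\DRI}{\mathcal{DRI}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Classification of Shannon weights]{A classification of Shannon weights
for dynamical sources with an indifferent fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Shannon weight of depth $n$ of a source is the entropy of its first $n$
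symbols. Akhavi, Cesaratto, Paccaut, Rotondo and Vall\'ee estimated these weights
for binary sources driven by an interval map with an indifferent fixed point, when
the block system lies in the Good Class and the waiting time has a regularly
varying tail. They obtained sources with weights of order $n^\beta(\log n)^\delta$
for a range of exponents.

We remove both hypotheses and give an asymptotic equivalent of the weights for
every source of their Class $\DRI$, even when the block entropy is infinite. We
then determine exactly which orders of growth occur, with no regularity assumption.
Every admissible regularly varying growth is attained up to a factor $1+o(1)$. For
the Farey source, we obtain the weights with a remainder $O(\log n)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

{\sl Sources and weights.}
Two sequences are attached to a random binary word $X_1X_2\ldots$ of law $\mu$: the
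entropy $\m(n)$ of the prefix $X_1\ldots X_n$, called the Shannon weight, and the
expected number $\n(n)$ of ones in this prefix. The source has zero entropy when
$\m(n)=o(n)$. The paper \cite{ACPRV} asks for sources whose weights have a
prescribed sublinear growth. It works in the Class $\DRI$, where the word is the
itinerary of a random point under a tent-shaped map with $C^2$ branches and an
indifferent fixed point.

\medskip
{\sl The starting point.}
Cutting the word after each symbol one produces a sequence of blocks. Let $\Ent$ be
the entropy per block. The third main result of \cite{ACPRV} is the estimate
\begin{equation}\label{abramov}
\m(n)\sim\Ent\,\n(n),
\end{equation}
with explicit equivalents of both sides. It has two hypotheses. The block system
must lie in the Good Class, which forces $\Ent<\infty$, and the length of a block
must have a regularly varying tail, because the proof is Tauberian. The authors note
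that they have no direct proof of \eqref{abramov}. Their fourth result provides
sources with $\m(n)=\Theta(n^\beta(\log n)^\delta)$ when $0<\beta<1$, and when
$\beta=1$, $\delta\le-1$.\footnote{The second range is printed as $[-1,\infty[$ in
\cite{ACPRV}; the remarks that follow the statement show that $]-\infty,-1]$ is
meant.} Their construction does not reach the cases $(\beta=1,\ -1<\delta<0)$ and
$(\beta=0,\ \delta>0)$, for which they refer to another model, variable length
chains.

\medskip
{\sl The four main results.}
We work in the whole Class $\DRI$, and also in a larger Class $\DRI^+$, where no
second derivative is required at the fixed point itself.

Theorem \ref{T1} gives an equivalent of $\m(n)$ for all these sources. Estimate
\eqref{abramov} holds whenever $\Ent<\infty$, and a convolution formula replaces it
when $\Ent=\infty$.

Theorem \ref{T2} is the central result. It characterizes the possible orders of
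growth. For sources of zero entropy in $\DRI^+$, these are given by the
nondecreasing functions $f$ such that $f(n)/n$ decreases to $0$ and
$$\sum_{n\ge2}\frac{f(n)}{n\log^2n}=\infty .$$
In $\DRI$ there is exactly one more condition, which is also explicit. This decides
the two cases left aside in \cite{ACPRV}; see Corollary \ref{scale}.

Theorem \ref{T3} replaces $\Theta$ by $\sim$ for all the regularly varying functions
$f$ of this kind. Theorem \ref{T4} provides logarithmic remainder terms, in
particular for the Farey source.

\medskip
{\sl Methods.}
We stop the iteration of the block transfer operator when the total length of the
blocks exceeds $n$. The resulting sum is a multiple of the invariant density, up to
a bounded term (Proposition \ref{wald}). This is an operator version of Wald's
identity, and its proof through a Poisson equation follows a familiar pattern for
Markov chains. It reduces the classification to a problem on decreasing probability
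sequences.

\medskip
{\sl Related works.}
The closest work is \cite{ACPRV}, whose model and notation we use. When the block
entropy is finite, an almost everywhere analogue of \eqref{abramov} is known; see
Aaronson and Park \cite[Prop.~4.1]{AP}, and Zweim\"uller \cite{Z2} for Kolmogorov
complexity. These results do not concern expectations. The mean algorithmic
information of intermittent maps was estimated by Gaspard and Wang \cite{GW} and by
Bonanno and Galatolo \cite{BG}. In the physics literature, Naz\'e and Venegeroles
\cite{NV} relate mean information to numbers of passages, and match maps with growth
rates. The number of ones is a classical subject \cite{Th,Aa}. Remainder terms under
assumptions on the tail are due to Melbourne and Terhesiu \cite{MT}, and the Farey
case is studied in \cite{KS,He}. We know of no earlier characterization of the
possible Shannon weights of these sources.

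\medskip
{\sl Plan of the paper.}
Section \ref{S2} describes the sources, and Section \ref{S3} states the results.
Section \ref{S4} proves Theorem \ref{T1}. Sections \ref{S5} and \ref{S6} prove the
two directions of Theorem \ref{T2}. Sections \ref{S7} and \ref{S8} prove Theorems
\ref{T3} and \ref{T4}.

\section{Dynamical sources, waiting time, block system}\label{S2}

This section defines the two classes and gathers the classical facts that we need.
Throughout, $\I=[0,1]$, $\tau$ is the Lebesgue measure, $\|\cdot\|$ is the sup norm,
$*$ is the convolution of sequences, and $x\asymp y$ means $x=\Theta(y)$. We let
$$\lambda(t)=1+\log t\qquad(t\ge1),$$
so that $\lambda(t)/t$ is decreasing. Unless stated otherwise, constants may depend
on the source, on the initial measure and on the prescribed function.

\subsection{The Classes $\DRI$ and $\DRI^+$}
Let $T$ be a map of $\I$ with two inverse branches $a,b\in C^1(\I)$ such that
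$$a(0)=0,\quad a(1)=b(1)=c\in\,]0,1[,\quad b(0)=1,\quad a'(0)=1,\quad b'(0)<0,$$
and such that $0<a'<1$ and $-1<b'<0$ on $]0,1]$. Put $g_k=a^{k-1}\circ b$ for
$k\ge1$.

\begin{definition}
The system belongs to the Class $\DRI$ of \cite{ACPRV} if $a,b\in C^2(\I)$. It
belongs to the Class $\DRI^+$ if $a\in C^2(]0,1])$, $b\in C^2(\I)$ and
$\sup_k\|g_k''/g_k'\|<\infty$.
\end{definition}

The point $x$ is drawn from a probability $\mu$, which always has a strictly positive
density $\phi\in C^1(\I)$. The symbol $X_n$ is $0$ if $T^{n-1}x<c$, and $1$
otherwise. The Farey source, with $a(x)=x/(1+x)$ and $b(x)=1/(1+x)$, belongs to
$\DRI$.

\subsection{Waiting time and renewal function}
Let $W$ be the position of the first one. Put $q(n)=a^n(1)$. This sequence decreases
to $0$, since $a(x)<x$ for $x>0$. Up to endpoints, $[W=k]$ is the interval
$\J_k=g_k(\I)=[q(k),q(k-1)]$, whose length we denote by $r(k)$. Two truncated moments
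will govern the weights:
$$L(n)=\sum_{k=0}^{n-1}q(k)=nq(n)+\sum_{k=1}^nk\,r(k),\qquad
H(n)=\sum_{k=1}^n r(k)\lambda(k).$$
As $\J_{k+1}=a(\J_k)$, the sequence $r$ is decreasing. Hence, for $k,n\ge1$,
\begin{equation}\label{doubling}
r(k)\le1/k,\qquad H(2n+1)\le7H(n).
\end{equation}
In the Class $\DRI$, the difference $1/a(x)-1/x$ tends to $\alpha=-a''(0)/2\ge0$ as
$x\to0$, so that
\begin{equation}\label{alpha}
nq(n)\longrightarrow1/\alpha\in\,]0,\infty],\qquad \E_\tau[W]=\infty .
\end{equation}

With $Q(v)=\sum q(n)v^n$, define the renewal sequence $u\ge0$ and the renewal
function $U$ by
$$\sum_{n\ge0}u(n)v^n=\frac1{1-\sum_k r(k)v^k}=\frac1{(1-v)Q(v)},\qquad
U(n)=\sum_{j=0}^nu(j).$$
Then $(q*u)(n)=1$ for all $n$. Summing the first $n$, or the first $2n$, of these
equalities gives the well-known bounds
\begin{equation}\label{UL}
n/L(n)\le U(n)\le2n/L(n)\qquad(n\ge1).
\end{equation}
In particular $U(n)\to\infty$ and $U(2n+1)\le6U(n)$. If $\E_\tau[W]=\infty$, then
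$u(n)\to0$ by the renewal theorem \cite{EFP}. If $L$ is regularly varying of index
$1-\beta\in[0,1]$, Karamata's theorem \cite[XIII.5]{Fe} gives
\begin{equation}\label{karamata}
U(n)\sim\frac{n}{\Gamma(1+\beta)\Gamma(2-\beta)\,L(n)} .
\end{equation}

\subsection{The block system}
The block map $\widehat T$ equals $g_k^{-1}$ on $\J_k$. A block word
$w=(k_1,\dots,k_d)$ has depth $d\ge0$ and length $|w|=k_1+\dots+k_d$. We let
$$g_w=g_{k_1}\circ\dots\circ g_{k_d},\qquad
\G_w\chi=|g_w'|\,\chi\circ g_w,\qquad \G=\sum_{k\ge1}\G_k .$$
Thus $\G_{wk}=\G_k\G_w$, and $\G$ preserves integrals. Let $\Cone_M$ be the cone of
positive functions on $\I$ whose logarithm is $M$-Lipschitz. It is stable under
convergent sums, and its elements satisfy $e^{-M}\int\chi\le\chi\le e^M\int\chi$.

The next proposition is classical in substance; see \cite{Th} for the distortion and
\cite{Z1} for the coupling argument. We include the proof because Section \ref{S7}
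needs uniform constants.

\begin{proposition}\label{block}{\rm[Invariant density and block entropy]}
The inclusion $\DRI\subset\DRI^+$ holds. A system of $\DRI^+$ has the following
properties.
\begin{itemize}
\item[$(a)$] There is $K>0$ such that $|g_w''|\le K|g_w'|$ for every block word $w$.
\item[$(b)$] There is a probability density $\psi\in\Cone_K$ with $\G\psi=\psi$. For
each $M$, there are $C$ and $\vartheta<1$ such that
$\|\G^j\chi-\psi\|\le C\vartheta^j$ for all $j\ge0$ and all probability densities
$\chi\in\Cone_M$.
\item[$(c)$] For $\nu=\psi\,d\tau$, the entropy of the block source is
$$\Ent=\sum_{k\ge1}e(k)\in\,]0,\infty],\qquad
e(k)=\int_{\J_k}\log|\widehat T'|\,d\nu>0 .$$
With a constant $C$ that depends only on $K$,
\begin{equation}\label{e1}
e(k)\le C\,\big(r(k)\lambda(k)+k^{-2}\big).
\end{equation}
For each $\eps>0$, there is a summable sequence $z_\eps\ge 0$ such that
\begin{equation}\label{e2}
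|e(k)-\psi(0)\,r(k)\lambda(k)|\le\eps\,r(k)\lambda(k)+z_\eps(k).
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
In $\DRI$, put $A=\|a''/a'\|$ and $B=\|b''/b'\|$. The chain rule gives
$|g_k''/g_k'|\le B+A\sum_{i<k}|g_i'|$. The right side has integral at most $A+B$, so
$|g_k'|\le e^{A+B}r(k)$ for all $k$. Using this in the same inequality gives
$|g_k''/g_k'|\le B+Ae^{A+B}$, which proves the inclusion.

\smallskip
Item $(a)$. Let $\eta<1$ be the maximum of $a'$ and $|b'|$ on $[c,1]$. The derivative
of a branch of depth two contains a factor $a'\circ b$ or $b'\circ b$, and its other
factors have modulus at most $1$. Hence $\|g_w'\|\le\eta^{\lfloor d/2\rfloor}$ at
depth $d$. By the chain rule,
$|g_w''/g_w'|\le2(1-\eta)^{-1}\sup_k\|g_k''/g_k'\|$.

\smallskip
Item $(b)$. The operator $\G_w$ sends $\Cone_M$ into $\Cone_{K+M\|g_w'\|}$. We may
assume $M\ge4K$, and then choose $d$ with $\G^d\Cone_M\subset\Cone_{M/2}$. Put
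$\eps=e^{-M/2}/2$. For a density $\chi\in\Cone_M$ we have $\G^d\chi\ge2\eps$, so
$\G^d\chi=\eps+(1-\eps)\widetilde\chi$ with a density $\widetilde\chi\in\Cone_M$. By
iteration, two densities of $\Cone_M$ satisfy
$$\|\G^j(\chi_1-\chi_2)\|\le e^{M+K}(1-\eps)^{\lfloor j/d\rfloor}.$$
The choice $\chi_1=1$, $\chi_2=\G1$ shows that $\G^j1\in\Cone_K$ converges uniformly
to an invariant density $\psi$. The choice $\chi_2=\psi$ gives the bound.

\smallskip
Item $(c)$. For $w$ of depth $d$, one has
$|\log\nu(g_w\I)|=\log|(\widehat T^d)'|+O(1)$ on $g_w\I$. Integrating against the
invariant measure $\nu$ and dividing by $d$ gives the expression of $\Ent$ (Rohlin's
formula). On $\J_k$, the function $\log|\widehat T'|$ is within $K$ of $|\log r(k)|$.
Moreover $\nu(\J_k)\le e^Kr(k)$ and $\nu(\J_k)\sim\psi(0)r(k)$. Finally,
\eqref{doubling} and the inequality $r\log(s/r)\le s$ give, for any $\eps>0$,
$$r(k)\log k\le r(k)|\log r(k)|\le(1+\eps)\,r(k)\log k+k^{-1-\eps}.$$
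Estimates \eqref{e1} and \eqref{e2} follow.
\end{proof}

\section{Statement of the four main results}\label{S3}

The first result computes the weights of a given source. The next two solve the
inverse problem, and the last one deals with remainder terms.

\subsection{The first main result: the weights of an arbitrary source}

\begin{theorem}\label{T1}{\rm[Shannon weights and number of ones]}
For any source of the Class $\DRI^+$ and any initial measure $\mu$, the following
holds.
\begin{itemize}
\item[$(A)$] One has $\m(n)\asymp nH(n)/L(n)$. The source has zero entropy if and
only if $\E_\tau[W]=\infty$, which is always the case in $\DRI$.
\item[$(B)$] If $\E_\tau[W]=\infty$, then $\n(n)\sim U(n)/\psi(0)$.
\item[$(C)$] The block entropy $\Ent$ is finite if and only if $H$ is bounded. In this
case $$\m(n)\sim\Ent\,\n(n).$$
\item[$(D)$] If $\Ent=\infty$, then
$$\m(n)\sim\sum_{k=1}^nr(k)\lambda(k)\,U(n-k).$$
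\end{itemize}
\end{theorem}

With \eqref{karamata}, Assertions $(B)$ and $(C)$ give back the estimates of
\cite{ACPRV} for sources of zero entropy. In case $(D)$, the equivalent depends only
on the orbit $a^n(1)$, and the ratio $\m(n)/\n(n)$ tends to infinity.

\subsection{The second main result: the possible orders of growth}

\begin{definition}{\rm[Admissible functions]}
A function $f:[1,\infty[\,\to\,]0,\infty[$ is admissible if
\begin{itemize}
\item[$(A1)$] $f$ is nondecreasing, and $f(t)/t$ is nonincreasing with limit $0$;
\item[$(A2)$] $\displaystyle\int_1^\infty\frac{f(t)}{t\lambda(t)^2}\,dt=\infty$.
\end{itemize}
\end{definition}

Condition $(A1)$ makes $f$ locally Lipschitz. For any positive continuous $f$, let
$$\Omega_f(t)=\exp\int_1^t\frac{ds}{s\,(f(s)+\log s)} .$$

\begin{theorem}\label{T2}{\rm[Classification]}
\begin{itemize}
\item[$(A)$] For each source of zero entropy in $\DRI^+$, there is an admissible $f$
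with $\m(n)\asymp f(n)$. Conversely, each admissible $f$ is obtained in this way.
\item[$(B)$] Let $f$ be admissible. There is a source in $\DRI$ with
$\m(n)\asymp f(n)$ if and only if either $f(t)\asymp t/\lambda(t)$, or
\begin{equation}\label{A3}
f(t)=o\Big(\frac t{\log t}\,\Omega_{\kappa f}(t)\Big)\quad\text{for some }\kappa>0 .
\end{equation}
\end{itemize}
\end{theorem}

When $\int_1^\infty dt/(tf(t))<\infty$, the function $\Omega_{\kappa f}$ is bounded
and \eqref{A3} simply reads $f(t)=o(t/\log t)$. In general this factor cannot be
dropped. Indeed, build $f$ in stages $j=2,3,\ldots$ as follows. Keep $f$ constant
until $t\ge j$, $\Omega_f(t)\ge j^2$ and $f(t)\lambda(t)/t\le1$; then keep $f(t)/t$
constant until $f(t)\lambda(t)/t=j$. This function is admissible and satisfies
\eqref{A3}. So some sources of $\DRI$ have weights that are not $O(n/\log n)$.

\subsection{The third main result: prescribed equivalents}
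Recall that $f$ is regularly varying of index $\beta$ if $f(xt)/f(t)\to x^\beta$ as
$t\to\infty$, for every $x>0$.

\begin{theorem}\label{T3}{\rm[Prescribed equivalents]}
Let $f$ be admissible and regularly varying. There is a source in $\DRI^+$ such that
$\m(n)\sim f(n)$ for every initial measure $\mu$. It can be chosen in $\DRI$ if and
only if $f(t)\log t/t$ has a finite limit.
\end{theorem}

We apply Theorems \ref{T2} and \ref{T3} to $At^\beta(\log t)^\delta$, made constant on
an initial interval.

\begin{corollary}\label{scale}
Let $A>0$ and let $(\beta,\delta)$ belong to
$$\big(]0,1[\times\mathbb R\big)\ \cup\ \big(\{0\}\times[1,\infty[\big)\ \cup\
\big(\{1\}\times]-\infty,-1]\big).$$
Then some source of $\DRI$ satisfies $\m(n)\sim A\,n^\beta(\log n)^\delta$. For any
other pair, no source of $\DRI$ satisfies $\m(n)\asymp n^\beta(\log n)^\delta$. The
same statements hold for the sources of zero entropy in $\DRI^+$, with $]-\infty,-1]$
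replaced by $]-\infty,0[$.
\end{corollary}

The lower boundary is finer than this scale. The growth $\log n/\log\log n$ occurs in
$\DRI$, whereas $\log n/(\log\log n)^{1+\eps}$ does not occur for any $\eps>0$.

\subsection{The fourth main result: remainder terms}
Let $q_\nu(n)=\nu[W>n]$, and define $u_\nu$, $U_\nu$ from $q_\nu$ in the same way as
$u$, $U$ from $q$.

\begin{theorem}\label{T4}{\rm[Remainder terms]}
Consider a source of the Class $\DRI$.
\begin{itemize}
\item[$(A)$] If $\limsup q(2n)/q(n)<1$, then $\m(n)=\Ent\,\n(n)+O(\log n)$.
\item[$(B)$] If $q_\nu$ is log-convex, then $\n(n)=U_\nu(n)+O(\log L(n))$.
\end{itemize}
\end{theorem}

The hypothesis of $(A)$ holds whenever $q$ is regularly varying of negative index, as
it is for the explicit sources of \cite{ACPRV}. Both hypotheses hold for the Farey
source.

\section{Stopped transfer operators: proof of the first main result}\label{S4}

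We first estimate the stopped sums, then express the weights in terms of them, and
finally compare them with the renewal function.

\subsection{The stopped sums}
Fix $M$ such that $\phi\in\Cone_{M-K}$. Then $\G_w\phi\in\Cone_M$ for all $w$. Put
$$\phi_j=\sum_{|w|=j}\G_w\phi,\qquad p(j)=\int_\I\phi_j,\qquad
\Phi_n=\sum_{j=0}^n\phi_j,\qquad V(n)=\sum_{j=0}^np(j).$$
Here $p(0)=1$ and $p(j)=\mu[X_j=1]$ for $j\ge1$, so that $V(n)=1+\n(n)$.

A binary prefix of length $n$ is, in a unique way, a block word $w$ followed by
$j=n-|w|$ zeroes. Its probability is $\int_0^{q(j)}\G_w\phi$. Therefore
\begin{equation}\label{total}
\sum_{j=0}^n\int_0^{q(j)}\phi_{n-j}=1 .
\end{equation}
Since $\phi_j\asymp p(j)$ uniformly, we obtain the first of the following estimates.
The second one follows by convolution with $u$:
\begin{equation}\label{VU}
(q*p)(n)\asymp1,\qquad V(n)\asymp U(n).
\end{equation}

\begin{proposition}\label{wald}{\rm[Wald's identity]}
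The functions $\Delta_n=\Phi_n-V(n)\psi$ have integral zero and satisfy
$\sup_n\|\Delta_n\|<\infty$.
\end{proposition}

\begin{proof}
Let $\chi_n$ be the sum of the functions $\G_{wk}\phi$ over the pairs $(w,k)$ with
$|w|\le n<|w|+k$. Then
$$\G\Phi_n=\Phi_n-\phi+\chi_n .$$
Integration gives $\int\chi_n=1$, so $\chi_n$ is a probability density of $\Cone_M$.
We have
$$\Phi_n-\G^j\Phi_n=\sum_{i<j}\G^i(\phi-\chi_n).$$
By Proposition \ref{block}$(b)$, the right side has norm at most $2C/(1-\vartheta)$,
and the left side tends to $\Delta_n$ as $j\to\infty$.
\end{proof}

\subsection{An expression for the weights}

\begin{proposition}\label{expr}
One has
\begin{equation}\label{mexpr}
\m(n)=\sum_{k=1}^ne(k)V(n-k)+Z(n)+O\Big(\sum_{k=1}^ne(k)\Big),
\end{equation}
where $0\le Z(n)\le C\sum_{j=0}^nq(j)\,|\log q(j)|\,p(n-j)$.
\end{proposition}

\begin{proof}
Suppose that the prefix of length $n$ emitted from $x$ is a block word $w$ of depth
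$d$, followed by $j$ zeroes. By Proposition \ref{block}$(a)$, its probability is
$\asymp q(j)\,|g_w'(\widehat T^dx)|$. Its information is thus
$$\sum_{i<d}\log|\widehat T'(\widehat T^ix)|+|\log q(j)|+O(1).$$
We take expectations. The second term gives
$Z(n)=\sum_j|\log q(j)|\int_0^{q(j)}\phi_{n-j}$, which satisfies the stated bound. The
first term has one summand for each block completed by time $n$. Sorting these blocks
by their length $k$ and by the block word $w'$ that precedes them, we find the
expectation
$$\sum_{|w'|+k\le n}\int_{\J_k}\log|\widehat T'|\;\G_{w'}\phi
=\sum_{k=1}^n\int_{\J_k}\log|\widehat T'|\;\Phi_{n-k}.$$
By Proposition \ref{wald}, $\Phi_{n-k}=(V(n-k)+O(1))\psi$. As
$\log|\widehat T'|\ge0$ and $e(1)>0$, this proves \eqref{mexpr}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
We use twice an elementary fact: if $z(j)\to0$, and if $y\ge0$ is a bounded sequence
with a divergent sum, then $(z*y)(n)=o(\sum_{j\le n}y(j))$. With $y=p$, it gives
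$Z(n)=o(V(n))$.

\smallskip
$(B)$ Put $y(j)=\phi_j(0)\asymp p(j)$. Since $\phi_j(x)=y(j)(1+O(x))$ uniformly in
$j$, Equation \eqref{total} gives $1=q*y+O(q^2*y)$. After convolution with $u$, this
becomes
$$U(n)=\Phi_n(0)+O\big((u*q^2*y)(n)\big).$$
For fixed $J$ and $n\ge J$, we have $(u*q^2)(n)\le\sum_{j<J}u(n-j)+q(J)$. As
$u(n)\to0$, it follows that $(u*q^2)(n)\to0$. The remainder is therefore
$o(\Phi_n(0))$. Finally $\Phi_n(0)=\psi(0)V(n)+O(1)$ by Proposition \ref{wald}.

\smallskip
$(C)$ The criterion for $\Ent<\infty$ follows from \eqref{e2}. Since
$0\le V(n)-V(n-k)\le k$ and $V(n)\to\infty$, the ratio $V(n-k)/V(n)$ is at most $1$
and tends to $1$ for each $k$. Dominated convergence in \eqref{mexpr} gives
$\m(n)\sim\Ent\,V(n)$.

\smallskip
$(D)$ Here $H(n)\to\infty$. As $H\le L$, Assertion $(B)$ applies. Let $S(n)$ be the
sum in the statement. It satisfies
\begin{equation}\label{S}
H(\lfloor n/2\rfloor)\,U(\lfloor n/2\rfloor)\le S(n)\le H(n)U(n).
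\end{equation}
Thus $S\asymp HU$ by \eqref{doubling} and \eqref{UL}, and both $H$ and $U$ are $o(S)$.
In particular the last two terms of \eqref{mexpr} are $o(S)$. Fix $\eps>0$. By
\eqref{e2}, replacing $e(k)$ by $\psi(0)r(k)\lambda(k)$ in the first term changes it
by $O(\eps S)+O_\eps(U)$. By $(B)$, we have $|\psi(0)V(j)-U(j)|\le\eps U(j)+C_\eps$
for all $j$, so replacing next $\psi(0)V$ by $U$ changes it by at most
$\eps S+C_\eps H$. Hence $\m(n)\sim S(n)$.

\smallskip
$(A)$ In both cases $\m\asymp HU$, and \eqref{UL} gives the order of $\m(n)$. If $L$
is bounded, this order is linear. Otherwise the inequality
$H(n)\le H(J)+L(n)\lambda(J)/J$, valid for every $J$, gives $H=o(L)$. \qed

\section{Constraints on Shannon weights}\label{S5}

This section proves that the conditions of Theorem \ref{T2} are necessary. The first
lemma leads to $(A1)$. The second one leads to $(A2)$ and \eqref{A3}, and it is used
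again in Section \ref{S6}.

\subsection{Two lemmas}

\begin{lemma}\label{mono}
For a source of $\DRI^+$, there is $C$ such that $H(N)/L(N)\le C\,H(n)/L(n)$ whenever
$1\le n\le N$.
\end{lemma}

\begin{proof}
For $k>n$, put $\theta_k=r(k)/(q(k)+kr(k))$. As $r$ is decreasing, we have
$r(k)\le r(n)$ and $q(n)\le q(k)+kr(n)$. Hence
$$\theta_k\le\frac1k,\qquad
\theta_k\le\frac{r(n)}{q(k)+kr(n)}\le\frac{r(n)}{q(n)} .$$
We also have
$$L(n)\le nq(n)+\frac n{\lambda(n)}H(n),\qquad
H(n)\ge r(n)\sum_{j\le n}\lambda(j)\ge\frac12\,n\,r(n)\lambda(n).$$
Therefore $\theta_kL(n)\le nr(n)+H(n)/\lambda(n)\le3H(n)/\lambda(n)$. For $k\le n^2$,
this gives $\theta_k\lambda(k)\le6H(n)/L(n)$. For $k>n^2$, we use instead
$$\theta_k\lambda(k)\le\frac{\lambda(n^2)}{n^2}\le\frac2n\le\frac2{r(1)}\,\frac{H(n)}{L(n)}.$$
Thus, for all $k>n$ and with a constant $C'$,
$$r(k)\lambda(k)\le C'\,\frac{H(n)}{L(n)}\,\big(q(k)+kr(k)\big).$$
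Summing over $n<k\le N$ gives $H(N)\le H(n)+2C'L(N)H(n)/L(n)$.
\end{proof}

A locally Lipschitz nondecreasing function $F>0$ satisfies, by Fubini's theorem,
\begin{equation}\label{fubini}
\int_1^\infty\frac{F(t)}{t\lambda(t)^2}\,dt=F(1)+\int_1^\infty\frac{dF}{\lambda}.
\end{equation}

\begin{lemma}\label{ident}
Let $X\ge1$ be a finite random variable and let $c_0>0$. For $t\ge1$, put
$$\ell(t)=\E[\min(X,t)],\quad \bar q(t)=\frac{\ell(t)}t,\quad
h(t)=c_0+\int_1^t|\bar q\,'(s)|\log s\,ds,\quad F=\frac h{\bar q}.$$
\begin{itemize}
\item[$(a)$] $\frac17\,\E[\lambda(X);X\le t/2]\le h(t)-c_0\le\E[\lambda(X);X\le t]$.
\item[$(b)$] The function $F$ is nondecreasing and satisfies $(A2)$.
\item[$(c)$] $\ell(t)=c_0\,t\,\Omega_F(t)/(F(t)+\log t)$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\bar q$ is locally Lipschitz and decreases to $0$, with
$\bar q\,'(s)=-s^{-2}\,\E[X;X\le s]$ almost everywhere. Hence
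$$h(t)-c_0=\E\big[\lambda(X)-X\lambda(t)/t\,;\,X\le t\big].$$
The integrand lies in $[0,\lambda(X)]$. For $X\le t/2$, it is at least
$\lambda(X)-\lambda(2X)/2\ge\lambda(X)/7$. This proves $(a)$. Next,
$F'\ge(|\bar q\,'|/\bar q)\log t$ and $\int^\infty|\bar q\,'|/\bar q=\infty$, so $(b)$
follows from \eqref{fubini}. Finally, the function
$A=h+\bar q\log t=\bar q\,(F+\log t)$ satisfies $A(1)=c_0$ and $A'=\bar q/t$. Thus
$A'/A=1/(t(F+\log t))$ and $A=c_0\Omega_F$, which is $(c)$.
\end{proof}

\subsection{Necessity in Theorem \ref{T2}}\label{nec}
Consider a source of zero entropy in $\DRI^+$. Apply Lemma \ref{ident} to $X=W$ under
$\tau$, with $c_0=1$. Then $\ell(t)\asymp L(\lfloor t\rfloor)$, and
$h(t)\asymp H(\lfloor t\rfloor)$ by \eqref{doubling}. Theorem \ref{T1}$(A)$ gives
$F(t)\asymp\m(\lfloor t\rfloor)$, and Lemma \ref{mono} gives $F(t)/t\le CF(s)/s$ for
$s\le t$. The function
$$f(t)=\inf_{s\ge1}F(s)\max(1,t/s)$$
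is nondecreasing, $f(t)/t$ is nonincreasing, and $F/C\le f\le F$. It is $o(t)$ because
the entropy is zero. With Lemma \ref{ident}$(b)$, it is admissible.

Assume now that the source lies in $\DRI$, and let $f$ be any admissible function with
$\m(n)\asymp f(n)$, so that $f\asymp F$. We use \eqref{alpha}. If $\alpha>0$, then
$L(n)\sim\alpha^{-1}\log n$ and $H$ is bounded, so $f(t)\asymp t/\lambda(t)$. If
$\alpha=0$, then $\ell(t)/\log t\to\infty$. Choose $\kappa>0$ with $\kappa f\le F$. By
Lemma \ref{ident}$(c)$,
$$\kappa f(t)\le\frac{t\,\Omega_F(t)}{\ell(t)}\le\frac{t\,\Omega_{\kappa f}(t)}{\ell(t)},$$
and \eqref{A3} holds. \qed

\section{Sources with a prescribed order of growth}\label{S6}

We first attach a source to any probability on $[1,\infty[$. We then choose this
probability in terms of $f$, which ends the proof of Theorem \ref{T2}.

\subsection{The sources $\Sr_\rho$}
For a finite measure $\rho$ on $[1,\infty[$, let
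$$\ell_\rho(t)=\int\min(s,t)\,d\rho(s),\qquad
h_\rho(t)=1+\int\lambda(s)\min(1,t/s)\,d\rho(s).$$
When $\rho$ is a probability, the function
$$q(t)=\int\frac{s^2}{(s+t)^2}\,d\rho(s)\qquad(t\ge0)$$
is a smooth decreasing bijection from $[0,\infty[$ onto $]0,1]$. As in Abel's
functional equation, we use it to conjugate $a$ with a translation. The source
$\Sr_\rho$ is defined by
$$a(q(t))=q(t+1),\qquad a(0)=0,\qquad b(x)=1-(1-q(1))\,x .$$
Then $a^n(1)=q(n)$, in agreement with the earlier notation. Let $Y>0$ be a random
variable with $\Pr[Y>y]=(1+y)^{-2}$.

\begin{proposition}\label{Srho}
\begin{itemize}
\item[$(a)$] The source $\Sr_\rho$ belongs to $\DRI^+$, with $\|g_k'\|\le3/4$ and
$\|g_k''/g_k'\|\le3/|q'(1)|$.
\item[$(b)$] It belongs to $\DRI$ if $t\rho([t,2t])\to\infty$, or if
$d\rho=\theta\,ds/s^2$ near infinity for some $\theta>0$.
\item[$(c)$] With absolute constants in the remainder terms,
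$$L(n)=\int\frac{ns}{n+s}\,d\rho(s)+O(1),\qquad
H(n)=\int\lambda(s)\Pr[sY\le n]\,d\rho(s)+O(1).$$
Consequently $\m(n)\asymp n\,h_\rho(n)/\ell_\rho(n)$.
\end{itemize}
\end{proposition}

\begin{proof}
Differentiation under the integral gives $0<q''\le3|q'|/(1+t)$ and
$|q'''|\le12|q'|/(1+t)^2$. So $\xi=\log|q'|$ satisfies $-3/(1+t)\le\xi'<0$ and
$\xi''=O(t^{-2})$. At $x=q(t)$,
\begin{equation}\label{ak}
(a^k)'(x)=e^{\xi(t+k)-\xi(t)},\qquad
\frac{(a^k)''(x)}{(a^k)'(x)}=\frac{\xi'(t+k)-\xi'(t)}{q'(t)} .
\end{equation}

Item $(a)$. By \eqref{ak}, $0<a'<1$ on $]0,1]$ and $a'(x)\to1$ as $x\to0$. Thus
$a\in C^1(\I)$ and $a'(0)=1$. The branch $b$ is affine, with $|b'|=1-q(1)\le3/4$, and
its image corresponds to $t\in[0,1]$. The two bounds follow from \eqref{ak}.

Item $(b)$. It is enough to show that $a''$ has a finite limit at $0$. By \eqref{ak},
$a''(x)/a'(x)=\xi''(t')/q'(t)$ for some $t'\in[t,t+1]$. In the first case,
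$t^2|q'(t)|\ge\frac2{27}\,t\rho([t,2t])\to\infty$, and the limit is $0$. In the second
case, direct integration gives $|q'|\sim\theta t^{-2}$, $q''\sim2\theta t^{-3}$ and
$|q'''|\sim6\theta t^{-4}$. Then $\xi''\sim2t^{-2}$, and the limit is $-2/\theta$.

Item $(c)$. The first estimate compares $L(n)$ with $\int_0^nq$. For the second one,
let $X$ have law $\rho$ and be independent of $Y$. Then $q(t)=\Pr[XY>t]$, so $W$ has,
under $\tau$, the law of $\lceil XY\rceil$. Thus
$H(n)=\E[\lambda(\lceil XY\rceil);XY\le n]$. The difference
$\lambda(\lceil XY\rceil)-\lambda(X)$ lies between $\log Y$ and $\log(1+Y)$, and both
are integrable. Finally $\Pr[Y\le y]\asymp\min(1,y)$ and $H(n)\ge r(1)>0$. Hence
$H\asymp h_\rho$ and $L\asymp\ell_\rho$, and Theorem \ref{T1}$(A)$ applies.
\end{proof}

The next lemma will move a source into $\DRI$ without changing the order of its
weights.

\begin{lemma}\label{smooth}
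If $\ell_\rho(t)/\lambda(t)\to\infty$, there is a measure $\rho'$ on $[1,\infty[$ with
$$\int\lambda\,d\rho'<\infty,\qquad\ell_{\rho'}=o(\ell_\rho),\qquad
t\rho'([t,2t])\to\infty .$$
\end{lemma}

\begin{proof}
Put $\omega(t)=\inf_{s\ge1}\big(\max(1,t/s)\,\ell_\rho(s)/\lambda(s)\big)^{1/2}$. This
function is nondecreasing and tends to infinity. Moreover $\omega(t)/\sqrt t$ is
nonincreasing, and $\omega^2\le\ell_\rho/\lambda$. Take $d\rho'=\omega(s)\,ds/s^2$. The
first property holds because $\omega(s)=O(\sqrt s)$. The other two follow from
$$\ell_{\rho'}(t)\le\omega(t)(\log t+2)\le2\sqrt{\ell_\rho(t)\lambda(t)},\qquad
t\rho'([t,2t])\ge\omega(t)/2 .\qedhere$$
\end{proof}

\subsection{Choice of the measure: end of the proof of Theorem \ref{T2}$(A)$}
\label{atoms}
Let $f$ be admissible. We first observe that
\begin{equation}\label{div}
\int_1^\infty\frac{df}{f+\lambda}=\infty .
\end{equation}
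Indeed, this integral is at least $\log\frac{f(t)+\lambda(t)}{f(1)+\lambda(t)}$ for
every $t$. If it were finite, we would have $f=O(\lambda)$, hence
$\int df/\lambda<\infty$. By \eqref{fubini}, this contradicts $(A2)$.

\smallskip
{\sl Definition of $\rho$.}
We sample $f$ along a lacunary sequence, a standard device for quasi-concave functions
in interpolation theory. Put $\gamma_j=2^{-j}f(1)$ and $x_0=1$. For $j\ge1$, choose
$x_j$ with $f(x_j)/x_j=\gamma_j$. Let $f_j=f(x_j)$. As $f_{j+1}\ge f_j$, we have
$x_{j+1}\ge2x_j$. There is a point $s_j\in[x_j,x_{j+1}/2]$ such that
\begin{equation}\label{sj}
\gamma_js_j=f_{j+1}\,\frac{f_j+\lambda(s_j)}{f_{j+1}+\lambda(s_j)},
\end{equation}
because the left side runs from $f_j$ to $f_{j+1}$ on this interval, while the right
side stays in $[f_j,f_{j+1}]$. With $\lambda_j=\lambda(s_j)$, define
$$P_0=1,\qquad P_{j+1}=P_j\,\frac{f_j+\lambda_j}{f_{j+1}+\lambda_j},\qquad
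\rho_j=P_j-P_{j+1},\qquad\rho=\sum_{j\ge0}\rho_j\delta_{s_j}.$$
The recursion says that $\rho_j\lambda_j=f_{j+1}P_{j+1}-f_jP_j$. With \eqref{sj}, this
gives
\begin{equation}\label{hj}
h_j:=f_0+\sum_{i\le j}\rho_i\lambda_i=f_{j+1}P_{j+1}=\gamma_js_jP_j .
\end{equation}

{\sl The measure $\rho$ is a probability.}
By \eqref{sj}, $\gamma_js_j\le f_j+\lambda_j$, so $s_j\le x_j(1+\lambda_j/f_0)$. Hence
$\lambda_j\le\lambda(x_j)+\log(1+\lambda_j/f_0)$, and $\lambda_j\le C\lambda(x_j)$ for
some $C\ge1$. Then
$$\log\frac{P_j}{P_{j+1}}=\int_{x_j}^{x_{j+1}}\frac{df}{f+\lambda_j}
\ge\frac1C\int_{x_j}^{x_{j+1}}\frac{df}{f+\lambda},$$
and $P_j\to0$ by \eqref{div}.

\smallskip
{\sl The weights of $\Sr_\rho$.}
Let $t=x_{j+1}$, so that $s_j<t\le s_{j+1}$. By \eqref{hj},
$$\sum_{i\le j}\rho_is_i\le\sum_{i\le j}\frac{h_i}{\gamma_i}
\le\frac{h_j}{\gamma_{j+1}}=tP_{j+1},$$
$$t\sum_{i>j}\frac{\rho_i\lambda_i}{s_i}\le t\sum_{i>j}\frac{h_i}{s_i}
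= t\sum_{i>j}\gamma_iP_i\le2t\gamma_{j+1}P_{j+1}=2h_j .$$
Thus $\ell_\rho(t)\asymp tP_{j+1}$ and $h_\rho(t)\asymp h_j$, which gives
$h_\rho(t)/\ell_\rho(t)\asymp\gamma_{j+1}$. Replacing $t$ by $\lfloor t\rfloor$ changes
$h_\rho$ and $\ell_\rho$ by a factor at most $2$. Proposition \ref{Srho}$(c)$ then
gives $\m(n)/n\asymp\gamma_j$ at $n=\lfloor x_j\rfloor$. By Lemma \ref{mono} and
$\gamma_{j+1}=\gamma_j/2$, this estimate holds for all
$n\in[\lfloor x_j\rfloor,\lfloor x_{j+1}\rfloor]$. On this range
$f(n)/n\asymp\gamma_j$ too. Hence $\m(n)\asymp f(n)$, and in particular the entropy is
zero. \qed

\subsection{End of the proof of Theorem \ref{T2}$(B)$}
If $f(t)\asymp t/\lambda(t)$, the Farey source is suitable, since $q(n)=1/(n+1)$ for
this source. Assume now \eqref{A3}. After multiplying $f$ by a constant, we may take
$\kappa=2$.

Let $\rho$ be the measure of Section \ref{atoms}. Apply Lemma \ref{ident} to a variable
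of law $\rho$, with $c_0=f_0$. For $t<s_0$, we have $F(t)=f_0$. For
$s_j\le t<s_{j+1}$, we have $h(t)\le h_j$ and
$\ell_\rho(t)\ge\max(s_jP_j,\,tP_{j+1})$. By \eqref{hj},
$$F(t)=\frac{t\,h(t)}{\ell_\rho(t)}\le\min(\gamma_jt,\,f_{j+1})\le2f(t).$$
The last inequality holds because $f(t)\ge\gamma_{j+1}t$ for $t\le x_{j+1}$, and
$f(t)\ge f_{j+1}$ for $t\ge x_{j+1}$. So $F\le2f$ everywhere. Lemma \ref{ident}$(c)$,
Condition \eqref{A3} and the bound $\Omega_{2f}\ge1$ now give
$$\frac{\ell_\rho(t)}{\log t}\ge
\frac{f_0\,t\,\Omega_{2f}(t)}{(2f(t)+\log t)\log t}\longrightarrow\infty .$$
Take $\rho'$ from Lemma \ref{smooth}, and let $\sigma$ be the probability proportional
to $\rho+\rho'$. Then $\ell_\sigma\asymp\ell_\rho$ and $h_\sigma\asymp h_\rho$. By
Proposition \ref{Srho}, the source $\Sr_\sigma$ lies in $\DRI$ and satisfies
$\m(n)\asymp f(n)$. \qed

\section{Proof of the third main result}\label{S7}

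Let $\beta\in[0,1]$ be the index of $f$. We first check the necessary condition, then
obtain the equivalent up to a constant factor, and finally adjust this factor. We use
Potter's bound \cite[Thm.~1.5.6]{BGT} in the following form: a positive nondecreasing
function $R$ on $[1,\infty[$, regularly varying of index $\gamma$, satisfies
$R(xt)\le C_\eps x^{\gamma+\eps}R(t)$ for $x,t\ge1$.

\subsection{Necessity of the condition for $\DRI$}
Suppose that $\m(n)\sim f(n)$ for a source of $\DRI$. If $\alpha>0$ in \eqref{alpha},
then Theorem \ref{T1} and \eqref{karamata} show that $f(t)\log t/t$ tends to
$\alpha\,\Ent/\psi(0)<\infty$. If $\alpha=0$, then \eqref{A3} holds by Section
\ref{nec}. For $\beta>0$, the function $\Omega_{\kappa f}$ is bounded, so
$f(t)\log t/t\to0$. For $\beta=0$, this limit is obvious.

\subsection{The equivalent up to a constant}
We look for a finite measure $\rho$ on $[1,\infty[$ and a constant $A>0$ such that
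\begin{equation}\label{goal}
\int\lambda\,d\rho<\infty,\qquad\int\frac{ns}{n+s}\,d\rho(s)\sim A\,\frac n{f(n)} .
\end{equation}
In one case, which corresponds to an infinite block entropy, we conclude directly
instead.

\smallskip
{\sl Case $\beta>0$.}
The function $R(t)=t/f(t)$ is nondecreasing, unbounded, and of index $1-\beta<1$. Take
$d\rho=dR(s)/s$. A dyadic decomposition gives $\int\lambda\,d\rho<\infty$. Integration
by parts and dominated convergence give
$$\int_1^\infty\frac{n\,dR(s)}{n+s}=\int_{1/n}^\infty\frac{R(nx)-R(1)}{(1+x)^2}\,dx
\sim R(n)\int_0^\infty\frac{x^{1-\beta}}{(1+x)^2}\,dx .$$
So \eqref{goal} holds.

\smallskip
{\sl Case $\beta=0$.}
By \eqref{div}, there is a probability $\rho$ with
$$P(t):=\rho(]t,\infty[)=\exp\Big(-\int_1^t\frac{df}{f+\lambda}\Big).$$
Since $d(fP)=-\lambda\,dP$, the function $h=fP$ equals $f(1)+\int_1^t\lambda\,d\rho$.
The functions $h$ and $1/P$ are nondecreasing, and their product is slowly varying.
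Hence each of them is slowly varying. Extend them by constants to $]0,1]$. As $Y^{1/2}$
and $Y^{-1/2}$ are integrable, dominated convergence gives
$$q(n)=\E[P(n/Y)]\sim P(n),\qquad\E[h(n/Y)]\sim h(n).$$
In particular $L(n)\sim nP(n)$ for the source $\Sr_\rho$. If $h$ is bounded, then
$P\sim h(\infty)/f$, and \eqref{goal} holds.

If $h$ is unbounded, take $\rho'$ from Lemma \ref{smooth}. Let
$\sigma=\theta(\rho+\rho')$, with $\theta$ chosen to make $\sigma$ a probability. By
Proposition \ref{Srho}, the source $\Sr_\sigma$ lies in $\DRI$, with
$L(n)\sim\theta nP(n)$ and $H(n)\sim\theta h(n)$. Thus $\Ent=\infty$, and
$U(n)\sim1/(\theta P(n))$ by \eqref{karamata}. As $H$ and $U$ are slowly varying,
Theorem \ref{T1}$(D)$ and \eqref{S} give $\m(n)\sim H(n)U(n)\sim f(n)$. The theorem is
proved in this case.

\smallskip
In the other cases \eqref{goal} holds, and we modify $\rho$ as follows. If
$f(t)\log t/t\to0$, then $\ell_\rho(t)\asymp t/f(t)$ satisfies the hypothesis of Lemma
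\ref{smooth}, and we replace $\rho$ by $\rho+\rho'$. If $f(t)\log t/t$ has a positive
finite limit, we replace $\rho$ by $ds/s^2$. In both situations \eqref{goal} still
holds for some $A$, and $\rho$ satisfies one of the tail conditions of Proposition
\ref{Srho}$(b)$. Finally, in every situation, we multiply $\rho$ by a constant so that
$1/A=\Gamma(1+\beta)\Gamma(2-\beta)$.

\subsection{Adjusting the constant}
The ratio $D=\Ent/\psi(0)$ is not explicit, so we use a fixed point argument.

Consider the probabilities $\sigma$ with $\sigma(\{1\})\ge1/2$ and
$\int\lambda\,d\sigma\le2$. They satisfy $|q'(1)|\ge1/8$. By Proposition
\ref{Srho}$(a)$, we may take $K=96$ in Proposition \ref{block} for all of them, and
$\Ent\ge\log(4/3)$. By \eqref{e1} and Proposition \ref{Srho}$(c)$, the entropy $\Ent$
has an absolute upper bound. Hence $D\in[1/C_0,C_0]$ for an absolute constant $C_0$.

Choose $B>1$ with $C_0\int_{[B,\infty[}\lambda\,d\rho\le1/2$. For
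$\theta\in[1/C_0,C_0]$, the probability
$$\sigma_\theta=\theta\,\rho|_{[B,\infty[}+\big(1-\theta\rho([B,\infty[)\big)\,\delta_1$$
is of the previous type. It satisfies a tail condition of Proposition \ref{Srho}$(b)$
whenever $\rho$ does. Its source has $L(n)\sim\theta An/f(n)$. By Theorem \ref{T1} and
\eqref{karamata},
$$\m(n)\sim\frac{D(\theta)}\theta\,f(n)\qquad\text{for every }\mu .$$
As $D$ maps $[1/C_0,C_0]$ into itself, it has a fixed point if it is continuous. It
remains to prove this continuity.

The function $q$ is affine in $\theta$, with $q'<0$. So each $g_k$ and $g_k'$ is
jointly continuous in $(\theta,x)$. Each $r(k)$ is affine in $\theta$, and is therefore
at most the sum $r^*(k)$ of its values at the two endpoints; moreover
$\sum r^*(k)\lambda(k)<\infty$. By the bound $|g_k'|\le e^Kr(k)$ and by \eqref{e1}, the
series defining $\G$ and $\Ent$ converge uniformly in $\theta$.

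Let $\theta_i\to\theta$. The densities $\psi_{\theta_i}\in\Cone_K$ form a relatively
compact family, by Ascoli's theorem. Any limit point is a density of $\Cone_K$ which is
invariant for the parameter $\theta$. It equals $\psi_\theta$ by Proposition
\ref{block}$(b)$. Thus $\psi_\theta$ depends continuously on $\theta$ in the sup norm.
The same then holds for each
$e(k)=-\int_\I|g_k'|\log|g_k'|\;\psi\circ g_k$, for $\Ent$, and for $D$. \qed

\section{Remainder terms and the Farey source}\label{S8}

We now use the fact that the remainder in Proposition \ref{wald} is bounded to prove
Theorem \ref{T4}, and we apply the result to the Farey source.

\subsection{Proof of the fourth main result}
$(A)$ There is $\theta<1$ with $q(2j)\le\theta q(j)$ for all $j\ge1$. Also
$1/j=O(q(j))$ by \eqref{alpha}. A dyadic decomposition in \eqref{e1} gives, for
$j\ge1$,
$$\sum_{k>j}e(k)\le C\sum_{i\ge0}\theta^iq(j)\lambda(2^{i+1}j)+\frac Cj
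=O\big(q(j)\lambda(j)\big).$$
In particular $\Ent<\infty$. With \eqref{VU}, we obtain
$$\Ent\,V(n)-\sum_{k=1}^ne(k)V(n-k)=\sum_{j=0}^np(n-j)\sum_{k>j}e(k)=O(\log n).$$
Similarly $Z(n)\le C|\log q(n)|\,(q*p)(n)=O(\log n)$. We conclude with \eqref{mexpr}.

\smallskip
$(B)$ Kaluza's theorem \cite{Ka} states that if a power series has positive log-convex
coefficients, then all the coefficients of its reciprocal, except the constant term,
are nonpositive. Applied to $\sum q_\nu(n)v^n$, it shows that $u_\nu$ is nonincreasing.
Since $q_\nu*u_\nu=1$ and $q_\nu\asymp q$, we get $u_\nu(i)\le C/L(i+1)$.

Sorting the nonempty block words by their last block gives
$$V(n)=1+\sum_{k=1}^n\int_{\J_k}\Phi_{n-k}
=1+\sum_{k=1}^n\nu(\J_k)V(n-k)+\sum_{k=1}^n\int_{\J_k}\Delta_{n-k}.$$
We solve this renewal equation, with the convention $u_\nu(i)=0$ for $i<0$. As each
$\Delta_j$ has integral zero, the solution can be written
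$$V(n)-U_\nu(n)=\sum_{j=0}^n\sum_{k\ge1}
\big(u_\nu(n-j-k)-u_\nu(n-j)\big)\int_{\J_k}\Delta_j .$$
The last integral is $O(r(k))$ by Proposition \ref{wald}. By monotonicity,
$$\sum_{i=0}^n|u_\nu(i-k)-u_\nu(i)|\le2\sum_{i=0}^{\min(k-1,n)}u_\nu(i).$$
Therefore
$$|V(n)-U_\nu(n)|\le C\sum_{i=0}^nq(i)u_\nu(i)\le C'\sum_{i=0}^n\frac{q(i)}{L(i+1)}
\le C'\big(1+\log L(n+1)\big),$$
which proves $(B)$. \qed

\subsection{Application to the Farey source}
Here $g_k(x)=1/(k+x)$, so the block map is the Gauss map. Its invariant density is
$1/((1+x)\log2)$ and its entropy is $\pi^2/(6\log2)$. We have $q(n)=1/(n+1)$ and
$$q_\nu(n)=\log_2\frac{n+2}{n+1}=\frac1{\log2}\int_1^2\frac{dx}{n+x}.$$
This sequence is log-convex, as a mixture of log-convex sequences. Both parts of
Theorem \ref{T4} apply.

\begin{corollary}
Define the sequence $c_n$ by
$$\sum_{n\ge0}c_nv^n=\Big((1-v)^2\sum_{k\ge0}v^k\log\frac{k+2}{k+1}\Big)^{-1}.$$
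For every initial measure $\mu$, the Farey source satisfies
$$\m(n)=\frac{\pi^2}6\,c_n+O(\log n),\qquad\n(n)=c_n\log2+O(\log\log n).$$
\end{corollary}

By Karamata's theorem $c_n\sim n/\log n$. The estimate of $\m(n)$ in \cite{ACPRV} has a
remainder $o(n/\log n)$. It is printed there with a factor $\phi(0)$, which should be
omitted: the equivalent does not depend on $\mu$, as the third main result of
\cite{ACPRV} also shows.

\end{document}
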